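\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{propB}{Proposition~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{thmD}{Theorem~D}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\cu}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\FF}{\mathscr{F}}

\begin{document}

\title[A short proof of the Tits alternative for median spaces]{A short proof of the Tits alternative for finite rank median spaces}
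\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Fioravanti's Tits alternative for groups acting on complete median spaces of finite rank. If the group has no nonabelian free subgroups, every wall has a side without three disjoint translates. Such sides are shown to escape to infinity in only finitely many directions, and distances to them define the required virtual abelian quotient. The argument uses no boundary, no ${\rm CAT}(0)$ metric and no induction on the rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Median spaces form a class of metric spaces that includes real trees and vertex sets of ${\rm CAT}(0)$ cube complexes. For finite dimensional cube complexes, a Tits alternative was obtained by Sageev and Wise \cite{SW}. A second proof comes from the work of Caprace and Sageev \cite{CS}, together with Caprace's appendix to \cite{CFI}; see also \cite{Hagen} for the cocompact case. Fioravanti carried this second approach over to median spaces and obtained the following, which is Theorem~A in \cite{Fio}.

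\begin{thmA}
Let a group $\G$ without nonabelian free subgroups act by isometries on a complete median space $X$ of finite rank.
\begin{enumerate}
\item Suppose that $\G$ acts freely. Then $\G$ is virtually finite-by-abelian, and it is virtually abelian whenever it is finitely generated or $X$ is connected.
\item Suppose that $\G$ acts metrically properly. Then $\G$ is virtually (locally finite)-by-abelian.
\item Suppose that every point of $X$ has amenable stabiliser. Then $\G$ is amenable.
\end{enumerate}
\end{thmA}

As far as we are aware, the original proof is the only one available in this generality. It first produces a finite orbit in the Roller compactification of \cite{FioRoller}. This is done by induction on the rank, through boundary components, product decompositions and strongly separated halfspaces. Stabilisers of boundary points are then described by a theory of unidirectional boundary sets. Finally, finite orbits in $X$ are found by subdividing $X$ infinitely many times and using Bowditch's ${\rm CAT}(0)$ metric \cite{Bow16}.

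Our purpose is to prove Theorem~A without any of these tools. We never look for a finite orbit at infinity, and we construct the abelian quotient directly from the halfspaces of $X$. The only facts about median spaces that we assume are the basic ones listed in Section~\ref{basics}.

Fix an isometric action $\G\acts X$ of an arbitrary group, where $X$ is a complete median space of rank at most $r$ and $r\geq 1$. We call a halfspace \emph{small} if it has three pairwise disjoint $\G$-translates, and \emph{large} otherwise. Free subgroups enter only through the following instance of ping-pong.

\begin{propB}
If both sides of some wall are small, $\G$ has a nonabelian free subgroup.
\end{propB}

An isometry $g$ \emph{skewers} the halfspace $\hh$ if $g\hh\subsetneq\hh$. The main step is:

\begin{thmC}
Suppose that every wall has a large side. There exist a subgroup $\G_0\leq\G$ of index at most $(2r)!$ and a homomorphism $\chi\colon\G_0\to\R^{2r}$ such that no element of $\ker\chi$ skewers a halfspace.
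\end{thmC}

This rests on one observation: if $g$ skewers $\hh$, a fixed power of $g$ skewers \emph{every} large halfspace inside $\hh$ (Lemma~\ref{key}). It follows that the large, skewered halfspaces are covered by at most $2r$ families, each directed by inclusion. Each family gives a homomorphism
\[g\longmapsto\lim_{\jj}\big(d(x,g\jj)-d(x,\jj)\big),\]
and the same observation shows that these homomorphisms detect skewering. They take the place of the transfer characters of \cite{CFI,Fio} and of the Busemann morphisms of \cite{Gen}. Sorting halfspaces by the position of their translates is a familiar idea; compare flippability in \cite{CS} and the construction of cores in \cite{FioCores}.

It remains to understand the kernel. The next result is contained in Sections~2.3 and~3 of \cite{Fio}; we prove it without leaving $X$.

\begin{thmD}
Let $H\leq\G$ be finitely generated and suppose that no element of $H$ skewers a halfspace. Then $H$ has an orbit of cardinality at most $2^r$. If $X$ is connected, $H$ fixes a point.
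\end{thmD}

Theorem~A is a formal consequence of these three results. The description of boundary stabilisers in Theorem~F of \cite{Fio} also follows (Remark~\ref{rank r}). We do not reprove the results of that paper on Roller minimality, strong separation and Roller elementarity, which have uses beyond the Tits alternative.

\medskip
{\bf Structure of the paper.} Section~\ref{preliminaries} contains background and four lemmas on convex sets. Theorem~D is obtained in Section~\ref{elliptic}. In Section~\ref{large} we prove Theorem~C and deduce Theorem~A, assuming Proposition~B. The few lines needed for the latter make up Section~\ref{free}.

\section{Preliminaries.}\label{preliminaries}

\subsection{Median spaces and their walls.}\label{basics}

In a metric space $X$, the \emph{interval} $I(x,y)$ consists of the points $z$ with $d(x,z)+d(z,y)=d(x,y)$. The space is \emph{median} if $I(x,y)$, $I(y,z)$ and $I(z,x)$ always have exactly one common point $m(x,y,z)$. A subset is \emph{convex} if it contains the interval between any two of its points. A \emph{wall} is a partition $\{\hh,\hh^*\}$ of $X$ into two nonempty convex sets, called its \emph{sides}, or \emph{halfspaces}. We will constantly use the \emph{majority rule}: a halfspace contains $m(x,y,z)$ if and only if it contains at least two of $x,y,z$.

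We write $\HH(A|B)$ for the set of halfspaces that miss $A$ and contain $B$, and $\WW(x|y)$ for the set of walls separating $x$ from $y$. Two halfspaces $\hh,\kk$, or their walls, are \emph{transverse} if each of $\hh,\hh^*$ meets each of $\kk,\kk^*$. They are \emph{nested} if $\hh\cu\kk$ or $\kk\cu\hh$. Note that two halfspaces that miss a common point are nested, disjoint or transverse. The \emph{rank} of $X$ is the largest number of pairwise transverse walls. It is also the largest $k$ such that $\{0,1\}^k$ admits a median-preserving embedding in $X$ (Proposition~6.2 in \cite{Bow13}), so it does not increase on passing to a convex subset.

Throughout the paper, $X$ is a complete median space of rank at most $r$, with $r\geq 1$. We take the following standard facts for granted; none of them involves the rank.

\begin{enumerate}
\item[(F1)] Finitely many pairwise intersecting convex sets have a common point (Helly's Theorem). Two disjoint, nonempty convex sets are separated by a wall. See Section~2 of \cite{Roller}.
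\item[(F2)] The map $m$ is $1$-Lipschitz in each variable; hence closures of convex sets are convex. Each nonempty, closed, convex set $C$ admits a $1$-Lipschitz retraction $\pi_C\colon X\to C$ with
\[d(x,z)=d(x,C)+d(\pi_C(x),z)\quad\text{for all } x\in X,\ z\in C.\]
Two disjoint, closed, convex sets are at positive distance. See Section~2 of \cite{CDH} and, for the last statement, Section~2.1 of \cite{FioRoller}.
\item[(F3)] The set of walls carries an isometry-invariant measure $\mu$ for which each $\WW(x|y)$ is measurable, with $\mu(\WW(x|y))=d(x,y)$. See Theorem~1.1 in \cite{CDH}.
\end{enumerate}

\subsection{Convex sets.}

The first two lemmas are forms of the well-known local convexity of finite rank median spaces; compare \cite{Bow13,FioRoller}. We denote closed balls by $B(x,\rho)$.

\begin{lem}\label{hull}
The convex hull of $B(x,\rho)$ is contained in $B(x,r\rho)$.
\end{lem}
\begin{proof}
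Given $z$ in the hull, pick a minimal finite set $A\cu B(x,\rho)$ such that $z$ lies in the hull of $A\cup\{x\}$. For each $a\in A$, (F1) gives a halfspace $\hh_a$ that contains $z$ and misses both $x$ and $A\setminus\{a\}$; it must then contain $a$. The $\hh_a$ are pairwise transverse, so $\#A\leq r$. Since $\WW(x|z)\cu\bigcup_{a\in A}\WW(x|a)$, we conclude by (F3).
\end{proof}

\begin{lem}\label{thick}
Let $A,B\cu X$ be finite, nonempty sets with $\HH(A|B)\neq\emptyset$. Then some halfspace misses a neighbourhood of $A$ and contains a neighbourhood of $B$.
\end{lem}
\begin{proof}
As in \cite{CDH}, we first reduce to a pair of points. The majority rule gives
\[\HH(\{u,a\}|v)=\HH(m(u,a,v)|v),\qquad \HH(u|\{b,v\})=\HH(u|m(u,b,v)).\]
Adding one point at a time, we find $u\neq v$ with $\HH(A|B)=\HH(u|v)$. The $1$-Lipschitz map $\pi:=m(u,\cdot,v)$ sends each $a\in A$ to $u$, since a halfspace containing $\pi(a)$ but not $u$ would lie in $\HH(u|v)$ and contain $a$. Similarly, $\pi$ sends $B$ to $v$. If $0<2r\eps<d(u,v)$, Lemma~\ref{hull} and (F1) give a halfspace $\kk$ that misses $B(u,\eps)$ and contains $B(v,\eps)$. As $\kk=\pi^{-1}(\kk)$, it is as required.
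\end{proof}

A nonempty family of sets $\FF$ is \emph{directed} if the intersection of any two members contains a member. Limits over $\FF$ are limits of nets, taken as the sets decrease.

\begin{lem}\label{directed}
Let $\FF$ be a directed family of nonempty convex subsets of $X$.
\begin{enumerate}
\item For all $x,y\in X$, the limit $\lim_{C\in\FF}\big(d(x,C)-d(y,C)\big)$ exists in $\R$.
\item If the members of $\FF$ are closed and bounded, they have a common point.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the bounded continuous function $\phi(z):=d(x,z)-d(y,z)$. Given $C\in\FF$, let $x',y'$ be the images of $x,y$ under $\pi_{\overline C}$. For $z\in\overline C$ we have
\[\phi(z)=\big(d(x,C)-d(y,C)\big)+\big(d(x',z)-d(y',z)\big).\]
The second bracket has minimum $-d(x',y')$ and maximum $d(x',y')$. Hence
\[d(x,C)-d(y,C)=\tfrac{1}{2}\big(\inf\nolimits_C\phi+\sup\nolimits_C\phi\big).\]
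The infimum and the supremum are bounded and monotone in $C$, which proves part~$(1)$.

In part~$(2)$, the net $d(x,C)$ is increasing and bounded. For $D\cu C$, we have $d(\pi_C(x),\pi_D(x))=d(x,D)-d(x,C)$. Thus the net $\pi_C(x)$ is Cauchy, and its limit lies in every member of $\FF$.
\end{proof}

\subsection{Skewering.}

Observe that $g$ skewers $\hh$ if and only if $g^{-1}$ skewers $\hh^*$. The next lemma could be deduced from Proposition~B in \cite{FioRoller}, but we give a direct argument.

\begin{lem}\label{escape}
If an isometry $g$ skewers $\hh$, then $\liminf_{n\to+\infty}\frac{1}{n}d(x,g^n\hh)>0$ for all $x\in X$. In particular, $X$ is unbounded and $\bigcap_{n\geq 0}g^n\hh=\emptyset$.
\end{lem}
\begin{proof}
For $n\in\Z$, set $\hh_n:=g^n\hh$ and $S_n:=\hh_n\setminus\hh_{n+1}\neq\emptyset$. Taking the median with a point of $S_n$, we see that
\begin{equation}\label{slab}
I(p,z)\cap S_n\neq\emptyset\quad\text{whenever } p\notin\hh_{n+1}\text{ and } z\in\hh_n. \tag{$*$}
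\end{equation}

We claim that $\overline{\hh_r}\cu\hh_0$. Suppose instead that $p\in\overline{\hh_r}\setminus\hh_0$. By \eqref{slab}, the point $p$ lies in the closure of each of $S_0,\dots,S_r$. Fix $y\in\hh_r$. For $i=0,\dots,r$ in turn, we choose a point $x_i\in S_i$ and a halfspace $\kk_i$ with $p\notin\overline{\kk_i}$, as follows. Take $x_i$ so close to $p$ that it lies in no $\kk_j$ with $j<i$. The halfspace $\hh_i$ contains $\{x_i,y\}$ and misses $\{p,x_0,\dots,x_{i-1}\}$. By Lemma~\ref{thick}, there is a halfspace $\kk_i$ with the same two properties and $p\notin\overline{\kk_i}$. Now each $\kk_i$ contains $y$ and misses $p$, while $x_j\in\kk_i$ if and only if $i=j$. So $\kk_0,\dots,\kk_r$ are pairwise transverse. This contradiction proves the claim.

The claim for $g^{-1}$ and $\hh^*$ reads $\overline{\hh_{-r}^*}\cu\hh_0^*$. By (F2), it follows that $\delta:=d(\hh_{-r}^*,\hh_r)>0$. We can assume that $x\notin\hh$, as the limit inferior does not depend on $x$. Given $n\geq 0$ and $z\in\hh_{n+2r+1}$, use \eqref{slab} to pick $w\in I(x,z)\cap S_n$. Then
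\[d(x,z)=d(x,w)+d(w,z)\geq d(x,\hh_n)+\delta.\]
Thus $d(x,\hh_{n+2r+1})\geq d(x,\hh_n)+\delta$ for all $n\geq 0$, and the lemma follows.
\end{proof}

\section{Groups that skewer no halfspace.}\label{elliptic}

Theorem~D is the combination of the two propositions below. The first is Sageev's counting argument (Theorem~5.1 in \cite{Sageev}), in the measured form given to it in Proposition~3.2 of \cite{Fio}.

\begin{prop}\label{bounded}
Let a finitely generated group $H$ act isometrically on $X$. If no element of $H$ skewers a halfspace, the orbits of $H$ are bounded.
\end{prop}
\begin{proof}
Fix $x\in X$ and a finite symmetric generating set $S$, and consider the finite-measure set $D:=\bigcup_{s\in S}\WW(x|sx)$. Given $g=s_1\cdots s_n$ with $s_i\in S$, put $g_i:=s_1\cdots s_{i-1}$. Every wall in $\WW(x|gx)$ separates $g_ix$ from $g_is_ix$ for some $i$. Hence there is a measurable partition $\WW(x|gx)=E_1\sqcup\dots\sqcup E_n$ with $g_i^{-1}E_i\cu D$.

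Distinct $H$-translates of a halfspace are never nested, so those in $\HH(x|gx)$ are pairwise transverse. Each wall $\ww$ therefore has at most $2r$ translates in $\WW(x|gx)$. As the $E_i$ are disjoint, $\ww$ lies in $g_i^{-1}E_i$ for at most $2r$ indices $i$. We obtain
\[d(x,gx)=\sum_i\mu(g_i^{-1}E_i)\leq 2r\cdot\mu(D).\qedhere\]
\end{proof}

For the second, we run the flipping and double skewering arguments of \cite{CS} inside a minimal invariant convex set. Section~5 of \cite{Fio} does this in the Roller compactification; here, Lemma~\ref{directed} stands in for compactness. For discrete median algebras, the result is in Section~11 of \cite{Roller}.

\begin{prop}\label{finite}
If a group $H$ acts isometrically on $X$ with bounded orbits, it preserves a nonempty convex set with at most $2^r$ points. If $X$ is connected, this set is a single point.
\end{prop}
\begin{proof}
By Lemma~\ref{hull}, the closed convex hull of an orbit is bounded. Part~$(2)$ of Lemma~\ref{directed} and Zorn's Lemma then give a minimal nonempty, bounded, closed, convex, $H$-invariant set $C$. It is a complete median space of rank at most $r$, and we work with its own walls. Call a wall of $C$ \emph{thick} if neither side is dense in $C$.

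Each side $\hh$ of a thick wall is disjoint from one of its $H$-translates. Otherwise, the translates of $\overline{\hh}$ would intersect pairwise. By Helly's Theorem, their finite intersections would form a directed family of nonempty sets. By Lemma~\ref{directed}, the intersection of all translates would be nonempty, violating minimality of $C$.

Suppose that two distinct thick walls are not transverse. They then have sides $\hh\subsetneq\kk$. Choose $a,b\in H$ with $a\kk\cu\kk^*$ and $b\hh^*\cu\hh$. We get
\[ba\kk\cu b\kk^*\cu b\hh^*\cu\hh\subsetneq\kk,\]
which contradicts Lemma~\ref{escape}, as $C$ is bounded. So $C$ has at most $r$ thick walls. These separate the points of $C$ by Lemma~\ref{thick}, hence $\#C\leq 2^r$. If $X$ is connected, so is the finite set $C=\pi_C(X)$.
\end{proof}

\section{Large halfspaces.}\label{large}

Let $\G\acts X$ be an isometric action. We denote by $\PP$ the set of large halfspaces that are skewered by some element of $\G$; this set is $\G$-invariant. By Ramsey's Theorem, there is an integer $R$ such that every graph on $R$ vertices contains a triangle or $r+1$ pairwise non-adjacent vertices. We set $q:=R!$.

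\begin{lem}\label{key}
If $g\in\G$ skewers $\hh$, then $g^q$ skewers every large halfspace $\jj\cu\hh$.
\end{lem}
\begin{proof}
The halfspaces $\jj,g\jj,\dots,g^{R-1}\jj$ all miss $\hh^*$, so any two are nested, disjoint or transverse. No three are pairwise disjoint and no $r+1$ are pairwise transverse. Hence two are nested: for some $0<k<R$, either $\jj\cu g^k\jj$ or $g^k\jj\subsetneq\jj$. The first option gives $\jj\cu g^{kn}\hh$ for all $n\geq 0$, which Lemma~\ref{escape} rules out. So $g^k$ skewers $\jj$, and $k$ divides $q$.
\end{proof}

\begin{lem}\label{bipartite}
If any two members of a subset of $\PP$ are disjoint or transverse, this subset has at most $2r$ members.
\end{lem}
\begin{proof}
Join two members by an edge when they are disjoint. If $\hh,\kk$ are adjacent and $g\in\G$ skewers $\hh$, then $g^{-1}$ skewers $\hh^*\supseteq\kk$, so $g^{-q}$ skewers $\kk$ by Lemma~\ref{key}. Going around a cycle of odd length, we would find a halfspace skewered both by some $g$ and by a negative power of $g$, which is absurd. The graph is therefore bipartite, and each of its two parts consists of pairwise transverse halfspaces.
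\end{proof}

We now apply a classical argument on partially ordered sets, which goes back to Erd\H{o}s and Tarski \cite{ET}.

\begin{prop}\label{directions}
The set $\PP$ is a union of at most $2r$ directed subsets that are permuted by $\G$.
\end{prop}
\begin{proof}
Call two elements of $\PP$ \emph{compatible} if their intersection contains an element of $\PP$. Consider a family of pairwise incompatible elements and a point $x\in X$. By Lemma~\ref{escape}, each member contains a translate of itself that misses $x$. These translates are still pairwise incompatible, so no two are nested, and any two are disjoint or transverse. By Lemma~\ref{bipartite}, the family has at most $2r$ members.

Choose pairwise incompatible $\hh_1,\dots,\hh_k\in\PP$ with $k$ as large as possible (so $k=0$ if $\PP=\emptyset$). Let $\FF_i$ be the set of elements of $\PP$ compatible with $\hh_i$. By maximality of $k$, the $\FF_i$ cover $\PP$.

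Each $\FF_i$ is directed. Indeed, given $\kk,\kk'\in\FF_i$, pick $\jj\cu\kk\cap\hh_i$ and $\jj'\cu\kk'\cap\hh_i$ in $\PP$. These are compatible, or we could replace $\hh_i$ with the pair $\jj,\jj'$ and increase $k$. Any element of $\PP$ inside $\jj\cap\jj'$ belongs to $\FF_i$ and is contained in $\kk\cap\kk'$.

Note also that $\FF_i$ contains every directed subset of $\PP$ that has $\hh_i$ as a member. Given $g\in\G$ and $i$, choose $j$ with $g\hh_i\in\FF_j$. Then $\hh_i\in g^{-1}\FF_j$, so $g^{-1}\FF_j\cu\FF_i$. This gives $\hh_j\in g\FF_i$, so $g\FF_i\cu\FF_j$. Hence $g\FF_i=\FF_j$.
\end{proof}

\begin{prop}\label{character}
Let $\G_0\leq\G$ preserve a directed subset $\FF\cu\PP$ and let $x\in X$. The formula
\[\chi_{\FF}(g):=\lim_{\jj\in\FF}\big(d(x,g\jj)-d(x,\jj)\big)\]
defines a homomorphism $\G_0\to\R$. If $g\in\G_0$ skewers a member of $\FF$, then $\chi_{\FF}(g)>0$.
\end{prop}
\begin{proof}
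Since $d(x,g\jj)=d(g^{-1}x,\jj)$, the limit exists by part~$(1)$ of Lemma~\ref{directed}. Each $h\in\G_0$ acts on $\FF$ as an order automorphism, so additivity follows by taking limits in
\[d(x,gh\jj)-d(x,\jj)=\big(d(x,gh\jj)-d(x,h\jj)\big)+\big(d(x,h\jj)-d(x,\jj)\big).\]

Suppose that $g$ skewers $\hh\in\FF$ and set $f:=g^q$. Given $\eps>0$, choose $\jj\in\FF$ such that $\jj\cu\hh$ and
\[d(x,f\kk)-d(x,\kk)\leq\chi_{\FF}(f)+\eps\quad\text{for all }\kk\in\FF\text{ with }\kk\cu\jj.\]
By Lemma~\ref{key}, this applies to $\kk=f^n\jj$ for every $n\geq 0$. Summing, we get
\[d(x,f^n\hh)\leq d(x,f^n\jj)\leq d(x,\jj)+n\big(\chi_{\FF}(f)+\eps\big).\]
As $\eps$ was arbitrary, Lemma~\ref{escape} yields
\[q\cdot\chi_{\FF}(g)=\chi_{\FF}(f)\geq\liminf_{n\to+\infty}\tfrac{1}{n}d(x,f^n\hh)>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $\FF_1,\dots,\FF_k$ be given by Proposition~\ref{directions}, and let $\G_0$ be the subgroup preserving each of them. Its index is at most $(2r)!$. Define
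\[\chi:=(\chi_{\FF_1},\dots,\chi_{\FF_k})\colon\G_0\to\R^k\cu\R^{2r}.\]
Suppose that $g\in\G_0$ skewers $\hh$. Replacing $(g,\hh)$ with $(g^{-1},\hh^*)$ if necessary, we can assume that $\hh$ is large. Then $\hh$ belongs to some $\FF_i$, and $\chi(g)\neq 0$ by Proposition~\ref{character}.
\end{proof}

From here, the main theorem is deduced as in \cite{Fio}.

\begin{proof}[Proof of Theorem~A]
By Proposition~B, every wall has a large side. Take $\G_0$ and $\chi$ from Theorem~C and set $N:=\ker\chi$, so that $\G_0/N$ is abelian. By Theorem~D, every finitely generated subgroup $H\leq N$ has a subgroup of index at most $2^r$ that fixes a point.

$(1)$ For a free action, each such $H$ has order at most $2^r$. Hence $\#N\leq 2^r$ and $\G_0$ is finite-by-abelian. If $X$ is connected, each $H$ fixes a point, so $N$ is trivial and $\G_0$ is abelian. If $\G$ is finitely generated, so is $\G_0$. Its conjugacy classes lie in cosets of $N$ and are thus finite. Intersecting the centralisers of finitely many generators, we see that the centre of $\G_0$ has finite index.

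$(2)$ For a proper action, point stabilisers are finite. Hence each $H$ is finite, that is, $N$ is locally finite.

$(3)$ If point stabilisers are amenable, so is each $H$. Amenability passes to directed unions, extensions and finite-index overgroups, hence in turn to $N$, $\G_0$ and $\G$.
\end{proof}

\begin{rmk}\label{rank r}
In Theorem~C, one can replace $\R^{2r}$ with $\R^r$. In the proof of Proposition~\ref{directions}, take the $\hh_i$ to miss a common point, and let $J$ index a maximal pairwise transverse subfamily. Suppose that $g\in\G_0$ skewers $\hh\in\FF_i$, with $i\notin J$. Then $\hh_i\cap\hh_j=\emptyset$ for some $j\in J$. By Lemma~\ref{key}, $g^q$ skewers an element of $\PP$ inside $\hh\cap\hh_i$, and so $g^{-q^2}$ skewers $\hh_j$. Thus the homomorphisms $\chi_{\FF_j}$ with $j\in J$ suffice.

A group fixing a point of the Roller boundary preserves a family of pairwise intersecting halfspaces that includes a side of each wall. All of these are large. Together with Theorem~D, this recovers Theorem~F of \cite{Fio}.
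\end{rmk}

\section{Free subgroups.}\label{free}

We finish with the usual ping-pong on four disjoint halfspaces, as in \cite{CS,Fio}. In our setting, these are supplied by the definition of smallness.

\begin{proof}[Proof of Proposition~B]
Let $\hh$ and $\hh^*$ be small. Among three pairwise disjoint translates of $\hh$, we can take one to be $\hh$ itself. So $\hh^*$ contains disjoint translates $A_1,A_2$ of $\hh$. Likewise, $\hh$ contains disjoint translates $B_1,B_2$ of $\hh^*$. These four sets are nonempty and pairwise disjoint.

Choose $a_i\in\G$ with $a_i(X\setminus A_i)=B_i$; equivalently, $a_i^{-1}(X\setminus B_i)=A_i$. For every $n\neq 0$, the element $a_i^n$ maps the complement of $Y_i:=A_i\cup B_i$ into $Y_i$. In particular, $a_1^nY_2\cu Y_1$ and $a_2^nY_1\cu Y_2$. By the Ping-Pong Lemma, $a_1$ and $a_2$ freely generate a free group.
\end{proof}

\end{document}
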